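\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Involutions and $T_2$-Systems]{Involutions and the Number of $T_2$-Systems of the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We write down explicit generating pairs of $A_n$ which represent at least $\frac12P(n-11)$ different $T_2$-systems, where $P$ is the partition function. This gives a short proof of the lower bound
\begin{equation*}
\frac{1}{8n\sqrt{3}}\exp\left(\frac{2\pi}{\sqrt{6}}n^{1/2}\right)(1+o(1))
\end{equation*}
of Zmiaikou and Virchow for the number of these systems. The proof needs no characters, no prime numbers and no results on primitive groups.
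\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group that can be generated by two elements. A generating pair of $G$ is the same thing as an epimorphism from the free group $F_2$ onto $G$, so $\operatorname{Aut}(F_2)\times\operatorname{Aut}(G)$ acts on the generating pairs by composition. The orbits, first considered by B.~H.~Neumann and H.~Neumann \cite{NN}, are the \textit{$T_2$-systems} of $G$. We write $\tau_2(G)$ for their number.

The generating pairs are also the vertices of the \textit{product replacement graph} $\Gamma_2(G)$, in which an edge corresponds to multiplying one entry, on either side, by the other entry or its inverse (see \cite{Pa}). Each such move comes from an automorphism of $F_2$. The number $\varkappa_2(G)$ of connected components of $\Gamma_2(G)$ therefore satisfies
\begin{equation}
\label{eq:graph}
\varkappa_2(G)\geq\tau_2(G).
\end{equation}

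The lower bounds for $\tau_2(A_n)$ discussed here all come from counting the cycle types of commutators of generating pairs. Let $P(m)$ be the number of partitions of $m$, with $P(0)=1$. In 1985, Evans \cite{Ev} showed by a construction that $\tau_2(A_{2m+4})$ and $\tau_2(A_{2m+5})$ are at least $P(m)$ for $m\geq2$; we rely on the accounts of his thesis in \cite{Vi} and \cite{Zm}. Garion and Shalev \cite{GS} proved that $\tau_2(G)\to\infty$ as $G$ runs through the finite simple groups. The bound $\tau_2(A_n)\geq(\frac12+o(1))P(n)$ was reached in two ways. Zmiaikou \cite[Corollary 3]{Zm} takes a prime $p$ slightly larger than $\frac34n$ and applies Bertram's theorem \cite{Be} to write an even permutation as a commutator with a $p$-cycle. He then modifies the second entry to obtain transitivity and the right sign, and concludes with Jordan's theorem on primitive groups. Virchow \cite[Theorem 1.1]{Vi} also uses a large prime and Jordan's theorem, and counts the second entries by means of character estimates.

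Our purpose is to obtain this bound directly, in a form that is explicit in $n$.

\begin{thm}
\label{thm:main}
For every $n\geq11$ we have $\tau_2(A_n)\geq\frac12P(n-11)$. In particular, as $n\to\infty$,
\begin{equation*}
\tau_2(A_n)\geq\frac{1}{8n\sqrt{3}}\exp\left(\frac{2\pi}{\sqrt{6}}n^{1/2}\right)(1+o(1)).
\end{equation*}
\end{thm}

\noindent
By (\ref{eq:graph}), we also get

\begin{cor}
Both bounds of Theorem \ref{thm:main} hold for $\varkappa_2(A_n)$.
\end{cor}

The shape of our pairs is due to Evans. He combines the cycle $(1,2,\ldots,n)$ or $(2,3,\ldots,n)$ with a permutation such as $(1,2,3)s$, where $s$ moves only every second point. Conjugation by the long cycle then shifts $s$ to a disjoint copy of itself. Hence the cycles of $s$ appear twice in the commutator, and one sees only partitions of about $\frac12n$. We instead take for $s$ an involution which overlaps its shift. The product of the two can have any even cycle type, and generation is immediate because the fourth power of $(1,2,3)s$ is $(1,2,3)$.

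Treating odd cycles singly and even cycles in pairs is the usual approach to commutators in $A_n$ since Ore \cite{Or}. Lucchini and Spiga \cite[Section 2]{LS} write these pieces as commutators of a cycle and an involution, and pieces are joined along one long cycle by Jeffreys \cite{Je} and Bader \cite{Ba}. None of these results is needed below. We quote only three classical facts, which also enter the proofs in \cite{Vi} and \cite{Zm}: Nielsen's generators of $\operatorname{Aut}(F_2)$, the description of $\operatorname{Aut}(A_n)$, and the asymptotic formula for $P(n)$.

\section{Proof of Theorem \ref{thm:main}}

In this section we reduce the bound to a statement about commutators. Permutations are multiplied from left to right, and we put $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}x^y$. Cycle types include the fixed points. The following invariant is due to Higman (see \cite{Ne}).

\begin{lem}
\label{lem:higman}
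Let $n\geq7$. If two generating pairs of $A_n$ lie in the same $T_2$-system, then their commutators have the same cycle type.
\end{lem}

\begin{proof}
By Nielsen \cite{Ni}, $\operatorname{Aut}(F_2)$ is generated by the substitutions that replace $(x,y)$ with $(y,x)$, $(x^{-1},y)$ and $(xy,y)$. They preserve the cycle type of the commutator, because
\begin{equation*}
[y,x]=[x,y]^{-1},\qquad [x^{-1},y]=x[x,y]^{-1}x^{-1},\qquad [xy,y]=[x,y]^y.
\end{equation*}
So does every automorphism of $A_n$, since for $n\geq7$ it is conjugation by an element of $S_n$ (see \cite[Theorem 8.2A]{DM}).
\end{proof}

\begin{defn}
A partition is \emph{even} if it is the cycle type of an even permutation, that is, if it has an even number of even parts. We write $\lambda\cup\mu$ for the partition formed by the parts of $\lambda$ together with those of $\mu$.
\end{defn}

\noindent
The next two sections will establish

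\begin{thm}
\label{thm:pairs}
Let $n\geq11$, and put
\begin{equation*}
\mu:=
\begin{cases}
(3,3,1,1,1), &\text{if $n$ is odd,}\\
(3,2,2,1,1), &\text{if $n$ is even.}
\end{cases}
\end{equation*}
For every even partition $\lambda$ of $n-9$ there is a generating pair of $A_n$ whose commutator has cycle type $\lambda\cup\mu$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Different partitions $\lambda$ give different partitions $\lambda\cup\mu$. By Lemma \ref{lem:higman} and Theorem \ref{thm:pairs}, $\tau_2(A_n)$ is thus at least the number of even partitions of $n-9$.

Any partition of $n-11$ can be extended to an even partition of $n-9$: adjoin two parts $1$ if it is even, and one part $2$ otherwise. No partition arises more than twice in this way. Hence $\tau_2(A_n)\geq\frac12P(n-11)$.

Finally, the formula of Hardy and Ramanujan \cite{HR} states that
\begin{equation*}
P(m)=\frac{1}{4m\sqrt{3}}\exp\left(\frac{2\pi}{\sqrt{6}}m^{1/2}\right)(1+o(1)).
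\end{equation*}
Since $n^{1/2}-(n-11)^{1/2}\to0$, the second assertion follows.
\end{proof}

\section{Shifted Involutions}

We now realize every even cycle type as the product of an involution and its shift.

\begin{defn}
For a permutation $s$ of finitely many integers, $s^+$ denotes the permutation obtained by adding $1$ to every entry in the cycles of $s$.
\end{defn}

\begin{lem}
\label{lem:shift}
Let $I$ be a set of $m\geq1$ consecutive integers, and let $\lambda$ be an even partition of $m$. There is a permutation $s$ of $I$ with $s^2=1$ which fixes $\max I$, such that $ss^+$ has cycle type $\lambda$ on $I$.
\end{lem}

\begin{proof}
Group the even parts of $\lambda$ in pairs. Cut $I$ into intervals, one of length $k$ for each odd part $k$, and one of length $k+l$ for each pair $k,l$ of even parts. If a permutation of such an interval fixes its last point, then its shift is a permutation of the same interval. So solutions for the separate intervals can be multiplied together. After a translation, we may assume that $I=\{1,\ldots,m\}$ and that one of two cases holds.

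Case 1: $\lambda=(m)$ with $m$ odd. Take
\begin{equation*}
s:=(1,2)(3,4)\cdots(m-2,m-1),
\end{equation*}
which means $s=1$ if $m=1$. The transpositions of $s$ and $s^+$ together are the edges of the path $1,2,\ldots,m$.

Case 2: $\lambda$ has two even parts $k$ and $m-k$. Take
\begin{equation*}
s:=(1,2)\cdots(k-3,k-2)\cdot(k-1,k+1)\cdot(k+2,k+3)\cdots(m-2,m-1),
\end{equation*}
where the first run of adjacent transpositions is empty if $k=2$, and the second is empty if $m-k=2$. Then
\begin{equation*}
s^+=(2,3)\cdots(k-2,k-1)\cdot(k,k+2)\cdot(k+3,k+4)\cdots(m-1,m).
\end{equation*}
The transpositions of $s$ and $s^+$ together are the edges of the two disjoint paths
\begin{equation*}
1,\ldots,k-1,\,k+1\qquad\text{and}\qquad k,\,k+2,\ldots,m,
\end{equation*}
which have $k$ and $m-k$ vertices.

In both cases we finish with a familiar argument (cf.\ D\'enes \cite{De}). Form $ss^+$ by multiplying the transpositions one at a time. Each new edge joins two different components of the graph drawn so far, and multiplication by a transposition of points from different cycles merges these cycles. Thus at every step the orbits of the product are the components of the graph. At the end they are the vertex sets of the paths, so $ss^+$ has cycle type $\lambda$.
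\end{proof}

\section{Completion of the Proof}

It remains to attach a $3$-cycle to the involution of Lemma \ref{lem:shift} and to correct the sign. Nine points suffice for this.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Let $s$ be given by Lemma \ref{lem:shift} for $\lambda$ and $I=\{10,\ldots,n\}$. Put
\begin{equation*}
c:=
\begin{cases}
(1,2,\ldots,n), &\text{if $n$ is odd,}\\
(2,3,\ldots,n), &\text{if $n$ is even,}
\end{cases}
\qquad
u:=
\begin{cases}
(5,6), &\text{if $s$ is odd,}\\
(5,7)(6,8), &\text{if $s$ is even,}
\end{cases}
\end{equation*}
and let $\gamma:=(1,2,3)$ and $\sigma:=\gamma us$. Both $c$ and $\sigma$ lie in $A_n$.\par\smallskip

i) \textit{The commutator $[\sigma,c]$ has cycle type $\lambda\cup\mu$.}\\
As $c$ sends $i$ to $i+1$ for $2\leq i\leq n-1$, we have $u^c=u^+$ and $s^c=s^+$. Each of the disjoint sets $\{1,\ldots,4\}$, $\{5,\ldots,9\}$ and $I$ supports one of $\gamma$, $u$, $s$ as well as its conjugate by $c$. Therefore
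\begin{equation*}
[\sigma,c]=\gamma^{-1}\gamma^c\cdot uu^+\cdot ss^+.
\end{equation*}
The first factor is $(1,4,2)$ for odd $n$ and $(1,4)(2,3)$ for even $n$. The second is $(5,6)(6,7)$ or $(5,7)(7,9)$, a $3$-cycle for either choice of $u$. Together they have cycle type $\mu$ on $\{1,\ldots,9\}$. The third factor has cycle type $\lambda$ on $I$.\par\smallskip

ii) \textit{The group $G:=\langle\sigma,c\rangle$ equals $A_n$.}\\
Since $\gamma$, $u$, $s$ commute and $u^2=s^2=1$, we have $\gamma=\sigma^4\in G$. It is standard that $\gamma$ and $c$ generate $A_n$, and we recall why. We have $A_3=\langle\gamma\rangle\leq G$. Suppose that $A_{j-1}\leq G$, where $4\leq j\leq n$. The conjugate of $\gamma$ by $c^{j-3}$ is $(j-2,j-1,j)$ or $(1,j-1,j)$. Hence $G\cap A_j$ is transitive on $\{1,\ldots,j\}$ with point stabilizer $A_{j-1}$, and comparing orders gives $A_j\leq G$. By induction, $G=A_n$.
\end{proof}

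\end{document}
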